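\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\graph}{\operatorname{graph}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\sect}{\Gamma^\infty}
\newcommand{\Hred}{H^3_{\mathrm{red}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\tar}{\mathsf{t}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}

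\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Reduced Obstructions and Smooth Deformations\\ of Dirac Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Keller and Waldmann showed that the obstructions to deforming a Dirac
  structure $L$ lie in the Lie algebroid cohomology $H^3(L)$. We prove,
  for every Dirac structure and at every order, that they lie in a
  canonical subspace: along each leaf, an obstruction is the product of a
  class of degree one and a class of degree two with coefficients in dual
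  representations of finite rank. Conversely, every such product is the
  pull-back of an obstruction. We then suppose that $L$ is a quotient of
  the Lie algebroid of a compact groupoid whose source fibers are
  connected and have vanishing first Betti number. In this case all
  obstructions vanish, every formal deformation is the Taylor series of a
  smooth one, and the Dirac structures near $L$ are classified up to
  small inner automorphisms by a neighborhood of zero in $H^2(L)$. No
  ellipticity is required, and the Courant algebroid is arbitrary.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Presymplectic forms, Poisson tensors and foliations can all be encoded as
maximally isotropic, involutive subbundles $L$ of a Courant algebroid
$E\to M$. Such subbundles are called Dirac structures \cite{courant,lwx}.
Each of them is a Lie algebroid, and so it comes with a complex
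$(\Omega^\bullet(L),d_L)$ and with a singular foliation of $M$.

The subbundles near $L$ which are maximally isotropic are graphs of
two-forms on $L$, and involutivity is a cubic equation for the two-form
\cite{lwx,roytenberg}. The main theorem of Keller and Waldmann \cite{kw}
attaches to each solution of order $N$ a class $[R_{N+1}]\in H^3(L)$,
which vanishes precisely when the solution extends to order $N+1$. Later
the equation was recognized as the Maurer--Cartan equation of an
$L_\infty$-algebra \cite{fz}. Gualtieri, Matviichuk and Scott \cite{gms}
proved that this algebra does not depend, up to isomorphism, on the
complement of $L$ used to define it, and they obtained formality in
several examples. Whether the complement can be chosen involutive is
studied in \cite{arz}. For a general $L$, these results leave $H^3(L)$ as
the obstruction space. In complex geometry, by contrast, semiregularity
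maps often confine the obstructions to a smaller space, see
e.g.~\cite{im}.

Less is known about smooth deformations, because the complex of a real
Dirac structure is elliptic only if $L$ is transitive. The Kuranishi
theorems of Gualtieri \cite{gualtieri} and of Cort\'es and Pilatus
\cite{cp} concern generalized complex structures, whose complexes are
elliptic. In the non-elliptic case the closest results are due to
M\u{a}rcu\c{t}. He proved that a Poisson structure is rigid around
compact Poisson submanifolds if it is integrated by a groupoid whose
source fibers are compact with vanishing second cohomology
\cite{marcut1}. From this he computed the Poisson moduli space near the
unit sphere in the dual of a compact semisimple Lie algebra
\cite{marcut2}.

This paper has two main results. The first, Theorem~\ref{thm:obstruction},
sharpens the theorem of \cite{kw} without adding any hypothesis. For every
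morphism $\sigma\colon A\to L$ from a transitive Lie algebroid, for
instance the restriction of $L$ to a leaf, there is a representation $V$
of $A$ of finite rank such that
\[
  \sigma^*[R_{N+1}]=[\scal{a\wedge b}],\qquad
  [a]\in H^1(A,V),\quad [b]\in H^2(A,V^*).
\]
This condition defines a subspace $\Hred(L)\subseteq H^3(L)$ which depends
only on the Lie algebroid $L$. It can be zero when $H^3(L)$ is
infinite-dimensional. In particular, obstructions have no periods over
three-spheres in $L$, and they vanish on semisimple subalgebras of the
isotropy algebras. The condition is optimal: by
Theorem~\ref{thm:converse}, every product $[\scal{a\wedge b}]$ on every
$A$ is the pull-back of an obstruction class.

The second result, Theorem~\ref{thm:moduli}, passes from formal to smooth
deformations. Suppose that $L$ is a quotient of the Lie algebroid of a
compact groupoid whose source fibers are connected and have vanishing
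first Betti number. Then every deformation of finite or infinite order is
the Taylor expansion of a smooth deformation. Moreover, every Dirac
structure near $L$ is carried by a small inner automorphism to exactly one
small member of an explicit family parametrized by $H^2(L)$. Here $H^2(L)$
and $H^3(L)$ may both be infinite-dimensional, and $L$ itself need not be
integrable. As special cases we obtain the rigidity of the Cartan--Dirac
structure of a compact semisimple group and the local moduli space of
every Poisson manifold of strong compact type. The spheres of
\cite{marcut2} are a further special case.

The proof of the first result starts by differentiating the deformation
equation, as in the $T^1$-lifting method of Ran and Kawamata
\cite{ran,kawamata}. This shows that the obstruction is killed by every
morphism which follows the deformation. We construct such morphisms with
values in forms with coefficients in the coordinate ring of a Tannakian
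group, a device familiar from relative Malcev completion \cite{hain},
after adjoining generators in the manner of Sullivan \cite{sullivan}. The
second result uses Hodge theory along the source fibers, as in
\cite{marcut1}, and Hamilton's Nash--Moser theorem for exact sequences. It
is well known that closed two-forms give unobstructed deformations, see
\cite{sw,hitchin,gms}. The point here is that \emph{leafwise} closed
two-forms account for all of $H^2(L)$, and that they change $d_L$ only by
an operator of order zero.

Section~\ref{sec:general} collects the identities we need. In
Section~\ref{sec:reduced} we introduce the reduced obstruction space and
prove the first result and its converse. Section~\ref{sec:smooth} treats
smooth deformations and ends with examples. The analytic tools are
gathered in Appendix~\ref{sec:analysis}.

\smallskip\noindent
\textbf{Conventions:} All objects are real and smooth. Lie groupoids are
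Hausdorff, and Courant algebroids have signature zero. A representation of
a Lie algebroid $A$ is a vector bundle of finite rank with a flat
$A$-connection. Transitive Lie algebroids have connected base.
Differential graded algebras are unital and graded commutative. Spaces of
sections carry the $C^\infty$-topology.

\section{Preliminaries on Dirac Structures and Their Deformations}
\label{sec:general}

The facts in this section are essentially known, see
\cite{lwx,roytenberg,sw,kw}. We include the short computations in order to
fix the signs.

\subsection{Gauge Transformations and Inner Automorphisms}

Let $E\to M$ be a Courant algebroid with pairing $\scal{\cdot,\cdot}$,
bracket $[\cdot,\cdot]$ and anchor $\rho$, and let
$\rho^\top\colon T^*M\to E$ be the transpose of $\rho$. The axioms say that
$[a,\cdot]$ is a derivation of the bracket and that
\begin{equation}
  \label{eq:axioms}
  [e_1,e_2]+[e_2,e_1]=\rho^\top d\scal{e_1,e_2},\qquad
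  \rho(a)\scal{e_1,e_2}=\scal{[a,e_1],e_2}+\scal{e_1,[a,e_2]}
\end{equation}
for $a,e_1,e_2\in\sect(E)$. It follows that $\rho$ preserves brackets,
that $\rho\rho^\top=0$, and that
\begin{gather}
  \label{eq:cartan}
  [a,\rho^\top\alpha]=\rho^\top\mathcal{L}_{\rho(a)}\alpha,\qquad
  [\rho^\top\alpha,a]=-\rho^\top i_{\rho(a)}d\alpha,\\
  \label{eq:basic}
  \scal{[a,e_1],e_2}
  =\rho(e_2)\scal{a,e_1}-\rho(e_1)\scal{a,e_2}+\scal{a,[e_1,e_2]}.
\end{gather}
A Dirac structure is a subbundle $L=L^\perp$ whose sections are closed
under the bracket. We write $\Omega^k(L)=\sect(\bigwedge^kL^*)$ and denote
by $\rho^*\colon\Omega^\bullet(M)\to\Omega^\bullet(L)$ the pull-back by the
anchor. A form $B\in\Omega^2(M)$ is \emph{leafwise closed} if
$\rho^*dB=0$. Every two-form $B$ defines an isometry
$\tau_B(a)=a+\rho^\top i_{\rho(a)}B$ of $E$ which preserves the anchor.

\begin{lemma}
  \label{lem:gauge}
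  If $B$ is leafwise closed, then $\tau_B(L)$ is a Dirac structure. Its
  differential, transported to $\Omega^\bullet(L)$ by $\tau_B$, has the
  form $d^B=d_L+\delta_B$, where $\delta_B$ is a bundle map depending
  pointwise and linearly on $dB$. Moreover, $d^B\rho^*=\rho^*d$.
\end{lemma}
\begin{proof}
  By \eqref{eq:cartan},
  \[
    [\tau_Bs_1,\tau_Bs_2]
    =\tau_B\big([s_1,s_2]+\rho^\top i_{\rho(s_2)}i_{\rho(s_1)}dB\big).
  \]
  For $s_1,s_2\in\sect(L)$ the term containing $dB$ is orthogonal to $L$,
  so it lies in $L$. Thus the bracket of $L$ changes by a tensor, and the
  anchor does not change.
\end{proof}

For compact $M$ let $\E=C^\infty([0,1],\sect(E))$. Each $e\in\E$ generates
vector bundle automorphisms $\Phi^e_r$ of $E$, whose action on sections is
determined by
\[
  \partial_r(\Phi^e_ra)=[e_r,\Phi^e_ra],\qquad \Phi^e_0=\id .
\]
By the axioms they are automorphisms of the Courant algebroid. We call
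$\Phi^e=\Phi^e_1$ an \emph{inner automorphism}. By variation of constants,
the derivative of $\Phi^e$ in the direction $\dot e\in\E$ is
\begin{equation}
  \label{eq:duhamel}
  \Phi^e\circ[a,\cdot\,],\qquad\text{where}\quad
  a=\int_0^1(\Phi^e_r)^{-1}\dot e_r\,dr .
\end{equation}

\subsection{The Deformation Equation}

Choose an isotropic complement of $L$ and identify it with $L^*$. For
$\omega\in\Omega^2(L)$ put $j_\omega s=s+i_s\omega$ and
\[
  F(\omega)(s_1,s_2,s_3)=\scal{[j_\omega s_1,j_\omega s_2],j_\omega s_3}.
\]
Then $F(\omega)\in\Omega^3(L)$ is a cubic polynomial in $\omega$, and
$\graph\omega=j_\omega(L)$ is a Dirac structure if and only if
$F(\omega)=0$. Let $d_\omega$ be the derivation of $\Omega^\bullet(L)$
given by the Cartan formula for the anchor $\rho j_\omega$ and the bracket
$[s_1,s_2]_\omega=\pr_L[j_\omega s_1,j_\omega s_2]$. Note that $d_0=d_L$.

A \emph{deformation of order $N\ge1$} is a polynomial
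$\omega_t=t\omega_1+\dots+t^N\omega_N$ with $F(\omega_t)\equiv0$ modulo
$t^{N+1}$. A deformation of order $\infty$, or formal deformation, is a
power series $\omega_t\in t\,\Omega^2(L)[[t]]$ with $F(\omega_t)=0$. A
\emph{smooth deformation} is a smooth family of Dirac structures $L_t$
with $L_0=L$.

\begin{lemma}
  \label{lem:derivative}
  One has $DF(\omega)\eta=d_\omega\eta$ for all
  $\omega,\eta\in\Omega^2(L)$. If $\omega_t$ is a deformation of order
  $N$, then $d_{\omega_t}^2\equiv0$ modulo $t^{N+1}$.
\end{lemma}
\begin{proof}
  Put $e_k=j_\omega s_k$ and $\dot e_k=i_{s_k}\eta$, so that
  $\scal{\dot e_k,e_l}=\eta(s_k,s_l)$. The derivative of
  $F(\omega)(s_1,s_2,s_3)$ is
  \[
    \scal{[\dot e_1,e_2],e_3}+\scal{[e_1,\dot e_2],e_3}
    +\scal{[e_1,e_2],\dot e_3}.
  \]
  Apply \eqref{eq:basic} to the first term and \eqref{eq:axioms} to the
  second. The result is the cyclic sum of
  $\rho(e_1)\eta(s_2,s_3)+\eta(s_1,[s_2,s_3]_\omega)$, which is
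  $d_\omega\eta(s_1,s_2,s_3)$. Next,
  \[
    [j_\omega s_1,j_\omega s_2]
    =j_\omega[s_1,s_2]_\omega+F(\omega)(s_1,s_2,\cdot).
  \]
  So modulo $t^{N+1}$ the map $j_{\omega_t}$ preserves brackets. To this
  order, $[\cdot,\cdot]_{\omega_t}$ therefore satisfies the Jacobi identity
  and $\rho j_{\omega_t}$ preserves brackets. This is the second claim.
\end{proof}

For a deformation of finite order $N$ define $R_{N+1}\in\Omega^3(L)$ by
$F(\omega_t)\equiv-t^{N+1}R_{N+1}$ modulo $t^{N+2}$. The theorem of Keller
and Waldmann \cite[Sect.~4.4]{kw} states that $d_LR_{N+1}=0$, and that
$\omega_t$ extends to order $N+1$ if and only if the \emph{obstruction
class} $[R_{N+1}]\in H^3(L)$ is zero. Differentiating in $t$ and using
Lemma~\ref{lem:derivative}, we get
\begin{equation}
  \label{eq:T1}
  d_{\omega_t}\dot\omega_t\equiv-(N+1)\,t^NR_{N+1}\pmod{t^{N+1}} .
\end{equation}

\section{The Reduced Obstruction Space}
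\label{sec:reduced}

In this section $M$, $E$ and $L$ are arbitrary, and $A\to S$ denotes a
transitive Lie algebroid. Recall that a bundle map $\sigma\colon A\to L$
over $f\colon S\to M$ is a morphism of Lie algebroids if
$\sigma^*\colon\Omega^\bullet(L)\to\Omega^\bullet(A)$ is a chain map.

\subsection{Decomposable Classes}

\begin{definition}
  A class in $H^3(A)$ is called decomposable if it is represented by
  $\scal{a\wedge b}$ for some representation $V$ of $A$ and some closed
  forms $a\in\Omega^1(A,V)$ and $b\in\Omega^2(A,V^*)$. The reduced
  obstruction space $\Hred(L)$ consists of the classes in $H^3(L)$ whose
  pull-back under every morphism from a transitive Lie algebroid is
  decomposable.
\end{definition}

Taking direct sums of representations shows that these are linear
subspaces. It suffices to test the condition on the restrictions of $L$ to
its leaves, since every morphism $A\to L$ factors through one of them.
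Decomposable classes are a Lie algebroid version of the effaceable classes
of Lie algebra cohomology, see \cite{hochschild,cartier}.

Given a morphism of differential graded algebras $\Omega(A)\to C$ and a
representation $V$, we write $C(V)=C\otimes_{\Omega(A)}\Omega(A,V)$.

\begin{lemma}
  \label{lem:algebra}
  There is a morphism of differential graded algebras $\Omega(A)\to C$
  such that
  \begin{enumerate}
  \item $H^1(C(V))=H^2(C(V))=0$ for every representation $V$ of $A$;
  \item every class in the kernel of $H^3(A)\to H^3(C)$ is decomposable.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A splitting $TS\to A$ of the anchor turns $A$-connections into ordinary
  connections. Hence a bundle map which intertwines two $A$-connections
  has constant rank. The representations of $A$ therefore form a rigid
  abelian tensor category whose unit object has endomorphism ring $\R$,
  and evaluation at a point is an exact faithful tensor functor. By
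  Tannaka duality \cite[Thm.~2.11]{dm}, such a category is tensor
  equivalent to the category of finite-dimensional representations of an
  affine group scheme over $\R$.

  Let $\mathcal O$ be the coordinate ring of this group scheme, with the
  regular representation. We use its standard properties. It is a
  commutative algebra and the union of its finite-dimensional
  subrepresentations $W\ni1$. Its invariants are the constants. It is an
  injective comodule. Finally, $\mathcal O\otimes V\cong\mathcal O^{\dim V}$
  as an equivariant $\mathcal O$-module, for every finite-dimensional $V$.
  Regard each $W$ as a representation of $A$ and set
  \[
    C_0=\varinjlim_W\Omega(A,W).
  \]
  The product of $\mathcal O$ makes $C_0$ a differential graded algebra
  containing $\Omega(A)$. We have $H^0(C_0)=\R$, and
  $C_0(V)\cong C_0^{\operatorname{rk}V}$ as differential graded
  $C_0$-modules. A class in $H^1(A,W)$ is an extension
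  $0\to W\to W'\to\R\to0$ of representations. By injectivity, the
  inclusion $W\subseteq\mathcal O$ extends to $W'$, so the extension splits
  after enlarging $W$. Hence $H^1(C_0)=0$.

  Let $Y$ be a copy of the vector space $H^2(C_0)$, placed in degree one.
  Put $C=C_0\otimes\bigwedge Y$, where $dy\in C_0^2$ is a representative of
  $y$ depending linearly on $y$. The filtration by word length in $Y$ is
  finite in each degree, and its spectral sequence has first page
  $H(C_0)\otimes\bigwedge Y$. In total degree one this page is $Y$, and in
  total degree two it is $H^2(C_0)\oplus\bigwedge^2Y$. The differential
  maps $Y$ isomorphically onto $H^2(C_0)$, and it maps $\bigwedge^2Y$
  injectively into $H^2(C_0)\otimes Y$. So the second page vanishes in
  total degrees one and two. Thus $H^1(C)=H^2(C)=0$, and (i) follows from
  $C(V)\cong C^{\operatorname{rk}V}$.

  No differential hits $H^3(C_0)$: the first one would start from
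  $H^1(C_0)\otimes Y=0$, and the later ones from total degree two. Hence
  $H^3(C_0)\to H^3(C)$ is injective. A class $\gamma$ as in (ii) is
  therefore zero in $H^3(A,W)$ for some $W$. Put $V=(W/\R)^*$ and split
  $W=\R\oplus V^*$ as a vector bundle. The differential of $\Omega(A,W)$
  becomes
  \[
    (\eta,b)\longmapsto(d_A\eta+\scal{a\wedge b},\,d_Ab)
  \]
  with a closed form $a\in\Omega^1(A,V)$. So $\gamma$ is represented by
  $\scal{a\wedge b}$ with $d_Ab=0$.
\end{proof}

\subsection{Morphisms Which Follow a Deformation}

Fix a morphism $\sigma\colon A\to L$ over $f$ and a morphism of
differential graded algebras $\Omega(A)\to C$. Let
$\varphi\colon\Omega(L)\to C$ be the composite with $\sigma^*$. The graded
derivations $\Der\Omega(L)$ form a differential graded $\Omega(L)$-module
with differential $[d_L,\cdot\,]$. We put
\[
  T(C)=C\otimes_{\Omega(L)}\Der\Omega(L).
\]
This is a pull-back of the adjoint representation up to homotopy
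\cite{ac}. Related complexes govern the stability of leaves \cite{cf}.

Choose a connection $\nabla$ on $L$. The insertions $i_s$ and the covariant
derivatives $\nabla_X$ give an isomorphism of graded modules
\begin{equation}
  \label{eq:T}
  T(C)\cong C\otimes_{C^\infty(S)}\sect(f^*L\oplus f^*TM),
\end{equation}
with $f^*L$ in degree $-1$ and $f^*TM$ in degree $0$. An element
$\sum c_k\otimes X_k$ of $T(C)$ is determined by the map
$\sum c_k\,\varphi\circ X_k\colon\Omega(L)\to C$. Indeed, the values on
functions determine the second component in \eqref{eq:T}, and the values
on one-forms then determine the first.

Consider $C=\Omega(A)$ for a moment. For reasons of degree, the
differential sends $s\in\sect(f^*L)$ to $\rho(s)+\nabla's$, and it sends
$X\in\sect(f^*TM)$ to $\nabla''X$ plus an element of $\Omega^2(A,f^*L)$.
Here $\nabla'$ and $\nabla''$ are $A$-connections. Since the differential
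has square zero, $\nabla''\rho=\rho\nabla'$. Hence
$\rho\colon f^*L\to f^*TM$ has constant rank. Let $\fg$ be its kernel and
$\nu$ its cokernel. The submodules generated by $\fg$ and by
$f^*L\oplus\im\rho$ are subcomplexes. The first is $\Omega(A,\fg)[1]$, and
the quotient by the second is $\Omega(A,\nu)$. In particular, $\fg$ and
$\nu$ are representations of $A$.

\begin{lemma}
  \label{lem:vanishing}
  If $H^2(C(\fg))=0$ and $H^1(C(\nu))=0$, then $H^1(T(C))=0$.
\end{lemma}
\begin{proof}
  The two submodules just described are direct summands as modules. So
  they induce subcomplexes $T_1\subseteq T_2\subseteq T(C)$ with
  $T_1=C(\fg)[1]$ and $T(C)/T_2=C(\nu)$. It remains to see that $T_2/T_1$
  is acyclic. This module is generated by $f^*L/\fg$ and $\im\rho$, and the
  component of the differential from the first summand to the second is
  the isomorphism induced by $\rho$. Hence every cocycle is cohomologous
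  to one whose second component is zero, and such a cocycle is zero.
\end{proof}

\begin{proposition}
  \label{prop:lifting}
  If $H^1(T(C))=0$, then $\varphi(R_{N+1})$ is exact in $C$ for every
  deformation $\omega_t$ of order $N$.
\end{proposition}
\begin{proof}
  We work modulo $t^{N+1}$. On $C\otimes_\R\Omega(L)$ consider
  $Q_t=d_C+d_{\omega_t}$, which has square zero by
  Lemma~\ref{lem:derivative}. The map $m(c\otimes\eta)=c\,\varphi(\eta)$
  satisfies $mQ_0=d_Cm$. The space
  $\mathfrak D=C\otimes_\R\Der\Omega(L)$ acts by derivations. It is closed
  under graded commutators and under $[Q_0,\cdot\,]$. The projection
  $\mathfrak D\to T(C)$ is a surjective chain map, and by the observation
  following \eqref{eq:T} its kernel is
  $\mathfrak I=\{X\in\mathfrak D\mid mX=0\}$.

  We construct an automorphism $g\equiv\id$ modulo $t$ such that
  \[
    gQ_tg^{-1}=Q_0+tX_1+\dots+t^NX_N
  \]
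  with all $X_k\in\mathfrak I$. For $g=\id$ we have such an expansion with
  $X_k\in\mathfrak D^1$. Suppose that $X_1,\dots,X_{k-1}\in\mathfrak I$ has
  been achieved, where $k\le N$. The coefficient of $t^k$ in
  $(gQ_tg^{-1})^2=0$ gives
  \[
    [Q_0,X_k]=-\sum_{0<l<k}X_lX_{k-l},
  \]
  and $m$ annihilates the right hand side. So $X_k$ defines a cocycle in
  $T(C)$. By hypothesis there is $D\in\mathfrak D^0$ with
  $X_k-[Q_0,D]\in\mathfrak I$. Replace $g$ by $\exp(t^kD)g$. This keeps all
  coefficients in $\mathfrak D^1$, leaves $X_1,\dots,X_{k-1}$ unchanged, and
  replaces $X_k$ by $X_k-[Q_0,D]$. The induction is complete.

  Now $mgQ_t=mQ_0g=d_Cmg$. Hence $\varphi_t(\eta)=mg(1\otimes\eta)$
  satisfies $\varphi_0=\varphi$ and
  $\varphi_td_{\omega_t}=d_C\varphi_t$. Applying $\varphi_t$ to
  \eqref{eq:T1} gives
  \[
    d_C\,\varphi_t(\dot\omega_t)=-(N+1)\,t^N\varphi(R_{N+1}),
  \]
  and we compare the coefficients of $t^N$.
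\end{proof}

\subsection{The Obstruction Theorem and Its Converse}

\begin{theorem}
  \label{thm:obstruction}
  Let $L$ be a Dirac structure in a Courant algebroid and let $\omega_t$
  be a deformation of finite order $N$. Then
  \[
    [R_{N+1}]\in\Hred(L).
  \]
  In particular, if $\Hred(L)=0$, then every deformation of finite order
  extends to a formal deformation.
\end{theorem}
\begin{proof}
  Given $\sigma\colon A\to L$, choose $C$ as in Lemma~\ref{lem:algebra}. By
  part (i) of that lemma and Lemma~\ref{lem:vanishing} we have
  $H^1(T(C))=0$. By Proposition~\ref{prop:lifting}, the class
  $\sigma^*[R_{N+1}]$ vanishes in $H^3(C)$. By part (ii) it is
  decomposable.
\end{proof}

No stronger condition on these pull-backs holds in general:

\begin{theorem}
  \label{thm:converse}
  Let $A\to S$ be a transitive Lie algebroid and let $\gamma\in H^3(A)$ be
  decomposable. Then there are a Dirac structure $L$, a deformation of $L$
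  of order one and an injective morphism $\sigma\colon A\to L$ with
  $\sigma^*[R_2]=\gamma$. If $A=TS$, one can choose $L$ in a standard
  Courant algebroid $TM\oplus T^*M$.
\end{theorem}
\begin{proof}
  Write $\gamma=[\scal{a\wedge b}]$, and let $\pi\colon M\to S$ be the total
  space of the representation $V$. The bundle $\hat A=\pi^*(A\oplus V)$ is
  a Lie algebroid over $M$. On pulled back sections its bracket is
  \[
    [(X,v),(X',v')]=([X,X'],\nabla_Xv'-\nabla_{X'}v).
  \]
  Its anchor sends $X$ to the linear vector field defined by $\nabla_X$,
  and $v$ to its vertical lift. If $A=TS$, the anchor is an isomorphism
  $\hat A\cong TM$. Let $E=\hat A\oplus\hat A^*$, with the Courant bracket
  $[Z+\alpha,Z'+\alpha']=[Z,Z']+\mathcal L_Z\alpha'-i_{Z'}d\alpha$, see
  \cite{lwx}.

  Since $a$ is closed, $D_t=\{(X,t\,a(X))\}\subseteq\hat A$ is involutive
  for all $t$. Pairing $b$ with the point of $M=V$ gives a form
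  $\hat b\in\Omega^2(\hat A)$ which is linear along the fibers. Since $b$ is
  closed,
  \[
    d\hat b(Z_1,Z_2,Z_3)=\sum_{\mathrm{cyclic}}\scal{v_1,b(X_2,X_3)}
    \qquad\text{for } Z_k=(X_k,v_k).
  \]
  Consider the maximally isotropic subbundles
  \[
    L_t=\{Z+\alpha\mid Z\in D_t,\ (\alpha+t\,i_Z\hat b)|_{D_t}=0\}.
  \]
  They are the gauge transforms by $-t\hat b$ of the Dirac structures
  $D_t\oplus D_t^{\mathrm{ann}}$. As in the proof of
  Lemma~\ref{lem:gauge}, sections $e_k=Z_k+\alpha_k$ of $L_t$ therefore
  satisfy
  \[
    \scal{[e_1,e_2],e_3}=-t\,d\hat b(Z_1,Z_2,Z_3)
    =-t^2\scal{a\wedge b}(X_1,X_2,X_3).
  \]
  Put $L=L_0=\pi^*(A\oplus V^*)$ and use the complement
  $\pi^*(V\oplus A^*)$. Then $L_t=\graph(t\omega_1)$, where
  $i_{X+\xi}\,\omega_1=a(X)-i_X\hat b-\scal{a,\xi}$. Hence $t\omega_1$ is a
  deformation of order one, and $R_2$ is the pull-back of
  $\scal{a\wedge b}$ under the projection $L\to A$. The zero section
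  $S\subseteq M$ is a leaf of $L$, and we take for $\sigma$ the inclusion
  $A=D_0|_S\subseteq L$.
\end{proof}

\begin{remark}
  In Theorem~\ref{thm:converse} the Dirac structure depends on $\gamma$.
  For a fixed $L\subseteq E$, not every class in $\Hred(L)$ has to be an
  obstruction. For example, if $H^2(A,\fg)=H^1(A,\nu)=0$, then
  Proposition~\ref{prop:lifting} applies with $C=\Omega(A)$ and gives
  $\sigma^*[R_{N+1}]=0$.
\end{remark}

\subsection{Vanishing of Obstructions}

\begin{corollary}
  \label{cor:vanishing}
  Let $\gamma\in\Hred(L)$, for instance an obstruction class.
  \begin{enumerate}
  \item If $S$ is a connected manifold with finite fundamental group, then
    $\sigma^*\gamma=0$ for every morphism $\sigma\colon TS\to L$.
  \item The restriction of $\gamma$ to any semisimple subalgebra of an
    isotropy Lie algebra of $L$ is zero.
  \item If $L$ is integrated by a Lie groupoid with $2$-connected source
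    fibers, then $\gamma$ comes from a unique class in the third
    differentiable cohomology of the groupoid.
  \item If $L$ is integrated by a Lie groupoid whose source map is proper,
    with connected fibers of finite fundamental group, then $\gamma=0$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In (i) and (ii) the first cohomology of every representation vanishes,
  in (ii) by Whitehead's lemma. Right translation defines a morphism
  $TP\to L$ for every source fiber $P$. So in (iii) and (iv) the class
  $\gamma$ vanishes on all source fibers, by (i). For $2$-connected fibers
  the van Est map is injective in degree three, and its image consists of
  the classes with vanishing periods over three-spheres in the source
  fibers \cite[Thm.~4 and Cor.~2]{crainic}. This gives (iii). In (iv) a
  representative $R$ of $\gamma$ has no harmonic part along the source
  fibers, so $R=d_L\hh R$ by \eqref{eq:hodge}.
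\end{proof}

Some condition on the fundamental group is needed in (i). By
Theorem~\ref{thm:converse}, the volume class of $S^1\times S^2$ is the
pull-back of an obstruction in a standard Courant algebroid.

\section{Smooth Deformations and Local Moduli}
\label{sec:smooth}

From now on $M$ is compact and connected. We impose a condition on the Lie
algebroid $L$, but none on $E$.

\begin{definition}
  \label{def:type}
  A Lie algebroid $L\to M$ is of compact semisimple type if there is a
  surjective morphism $q\colon A\to L$ over $\id_M$, where $A$ is the Lie
  algebroid of a compact Lie groupoid $\G\rightrightarrows M$ whose source
  fibers $P_x$ are connected and satisfy $H^1(P_x,\R)=0$.
\end{definition}

Over a point these are the compact semisimple Lie algebras. In this section
$A$ is no longer assumed to be transitive.

\subsection{The Linear Problem}

Fix $q$ and $\G$, and regard $\Omega(L)$ as a subcomplex of $\Omega(A)$ by
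means of $q^*$. Two representations of $\G$ will be used. The first is the
bundle $\mathcal H$ with fibers $\mathcal H_x=H^2(P_x,\R)$, on which $\G$
acts through right translations. The second is $\fn=\ker q$. It lies in the
kernel of the anchor and is an ideal, so $A$ acts on it by
$\nabla_an=[a,n]$. As the source fibers are connected, $\fn$ is stable
under conjugation by $\G$, and conjugation integrates $\nabla$. We put
\begin{equation}
  \label{eq:W}
  \W=\sect(\mathcal H)^{\G}\oplus\sect(\fn^*)^{\G}.
\end{equation}

We use the Hodge operators $\hh$ and $\HH$, the notion of order and the
Sobolev norms $\|\cdot\|_k$ from Appendix~\ref{subsec:hodge}. With trivial
coefficients, $\HH=0$ in degree one. Taking the class of the harmonic part
on each source fiber gives an operator
$\cl\colon\Omega^2(A)\to\sect(\mathcal H)^\G$ of order zero. Let
$\res\colon\Omega^{k+1}(A)\to\Omega^k(A,\fn^*)$ restrict the last argument
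to $\fn$. On one-forms, $\res d_A=\nabla\res$, and the kernel of $\res$ is
$\Omega^1(L)$.

\begin{lemma}
  \label{lem:tensors}
  There are bundle maps $\beta_1\colon\mathcal H\to\bigwedge^2T^*M$,
  $\beta_2\colon\fn^*\to\bigwedge^2T^*M$ and $\theta\colon\fn^*\to A^*$ such
  that for all $(u,\xi)\in\W$
  \[
    d_A\rho^*\beta_1u=0,\qquad \cl\rho^*\beta_1u=u,\qquad
    d_A\theta\xi=\rho^*\beta_2\xi,\qquad \res\theta\xi=\xi .
  \]
\end{lemma}
\begin{proof}
  Applying $\HH$ to a partition of unity subordinate to a cover by
  saturated open sets gives an invariant one. The four identities are
  preserved by gluing with invariant functions. So it suffices to work on
  a saturated neighborhood of the orbit through a point $x$.

  Let $P=P_x$, and let $K$ be the isotropy group at $x$, with Lie algebra
  $\fk$. By the linearization theorem for groupoids with proper source map
  \cite{cs}, the restriction of $\G$ to a suitable such neighborhood is
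  \[
    (P\times P\times O)/K\rightrightarrows(P\times O)/K,
  \]
  where $O$ is an invariant ball around zero in a representation of $K$.
  In this model, forms on $A$ are equivariant smooth maps $O\to\Omega(P)$,
  and $d_A$ is the de Rham differential of $P$. If such a map takes values
  in $\fk$-horizontal forms, then it defines a basic form on $P\times O$,
  and it is the image under $\rho^*$ of the corresponding form on
  $(P\times O)/K$. Choose a principal connection
  $\vartheta\in\Omega^1(P,\fk)$, a $K$-invariant metric on $P$ and a
  $K$-invariant inner product $(\cdot,\cdot)$ on $\fk$.

  Invariant sections of $\mathcal H$ are equivariant maps
  $u\colon O\to H^2(P)$. A harmonic two-form $\alpha$ on $P$ is
  $\fk$-invariant. Since $H^1(P)=0$, for $\zeta\in\fk$ there is a unique
  function $\mu_\zeta$ of mean zero with $i_\zeta\alpha=d\mu_\zeta$. By
  uniqueness, $\mu\colon P\to\fk^*$ is $\fk$-equivariant. Hence
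  $\alpha+d\scal{\mu,\vartheta}$ is horizontal. It is closed, represents
  $[\alpha]$, and depends linearly and $K$-equivariantly on $[\alpha]$. This
  defines $\beta_1$.

  The bundle $\fn$ corresponds to a smooth equivariant family of ideals
  $\fn_v$ in the stabilizers $\fk_v$, $v\in O$. An invariant section of
  $\fn^*$ is an equivariant family $\xi_v\in\fn_v^*$. Each $\xi_v$ is
  $\fk_v$-invariant, so it annihilates $[\fn_v,\fn_v]$. Let $\fz$ be the
  center of $\fn_0$. Since $\fn_0$ is a $K$-stable ideal of the compact Lie
  algebra $\fk$, the space $\fz$ is $K$-stable and central in $\fk$, and
  $\fn_0=\fz\oplus[\fn_0,\fn_0]$. The map
  \[
    J_v\colon\fz\to\fn_v^*,\qquad \zeta\mapsto(\zeta,\cdot)|_{\fn_v},
  \]
  takes values in the annihilator of $[\fn_v,\fn_v]$. After shrinking $O$,
  it is injective and $\dim[\fn_v,\fn_v]\ge\dim[\fn_0,\fn_0]$ for all $v$.
  So its image is the whole annihilator. With
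  $\ell_v=(J_v^*J_v)^{-1}J_v^*$ we thus have $J_v\ell_v\xi_v=\xi_v$ for
  invariant $\xi$. Put $\theta\xi=(\ell_v\xi_v,\vartheta)$ and
  $\beta_2\xi=(\ell_v\xi_v,d\vartheta)$. The latter form is horizontal
  because $\ell_v\xi_v$ is central. The last two identities follow.
\end{proof}

For $w=(u,\xi)\in\W$ the two-form $\beta w=\beta_1u+\beta_2\xi$ on $M$ is
leafwise closed. By Lemma~\ref{lem:gauge} we obtain Dirac structures
\begin{equation}
  \label{eq:family}
  L_w=\tau_{\beta w}(L),\qquad w\in\W .
\end{equation}

\begin{proposition}
  \label{prop:homotopy}
  There are operators $p\colon\Omega^2(L)\to\W$ and
  $h_k\colon\Omega^{k+1}(L)\to\Omega^k(L)$, $k=0,1,2$, of order zero such
  that $p\,d_L=0$, $p\,\rho^*\beta=\id$ and
  \begin{align}
    \label{eq:h1}
    \id&=d_Lh_0+h_1d_L&&\text{on }\Omega^1(L),\\
    \label{eq:h2}
    \id&=\rho^*\beta p+d_Lh_1+h_2d_L&&\text{on }\Omega^2(L).
  \end{align}
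  In particular, $H^1(L)=0$, and $w\mapsto[\rho^*\beta w]$ is an
  isomorphism $\W\cong H^2(L)$.
\end{proposition}
\begin{proof}
  Choose a bundle map $\epsilon\colon\fn^*\to A^*$ with
  $\res\epsilon=\id$. For $\omega\in\Omega^2(L)$ put
  \[
    u=\cl\omega,\qquad \eta=\hh(\omega-\rho^*\beta_1u),\qquad
    \xi=\HH\res\eta,
  \]
  and define
  \[
    p\,\omega=(u,\xi),\qquad
    h_1\omega=\eta-\theta\xi-\epsilon(\res\eta-\xi).
  \]
  Then $\res h_1\omega=0$, so $h_1\omega\in\Omega^1(L)$. The form
  $\omega-\rho^*\beta_1u$ has no harmonic part, so \eqref{eq:hodge} gives
  \[
    \omega=\rho^*\beta_1u+d_A\eta+\hh\,d_L\omega .
  \]
  Applying $\res$ yields $\nabla\res\eta=-\res\hh\,d_L\omega$. By
  \eqref{eq:hodge} with coefficients in $\fn^*$, it follows that
  $\res\eta-\xi=-\hh\res\hh\,d_L\omega$. Therefore
  \[
    \omega=\rho^*\beta p\,\omega+d_Lh_1\omega
    +(\hh-d_A\,\epsilon\,\hh\res\hh)\,d_L\omega .
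  \]
  The last term lies in $\Omega^2(L)$, because all the others do. Let $h_2$
  be the operator in parentheses, followed by a bundle projection
  $\bigwedge^2A^*\to\bigwedge^2L^*$. This proves \eqref{eq:h2}. All these
  operators have order zero, since $\hh$ has order $-1$.

  For $\lambda\in\Omega^1(A)$ we have
  $\hh d_A\lambda=\lambda-d_A\hh\lambda$, and hence
  $\res\hh d_A\lambda=\res\lambda$. If $\omega=d_L\lambda$ with
  $\lambda\in\Omega^1(L)$, then $u=0$ and $\res\eta=0$. So $p\,\omega=0$ and
  $h_1\omega=\lambda-d_L\hh\lambda$, which is \eqref{eq:h1} with $h_0=\hh$.
  If $\omega=\rho^*\beta_1u'+d_A\theta\xi'$ with $(u',\xi')\in\W$, then
  $u=u'$ and $\res\eta=\xi'$. So $p\,\rho^*\beta=\id$.
\end{proof}

Thus $\W$ is a tame direct summand of $\Omega^2(L)$, and hence a tame
Fr\'echet space. The Dirac structures $L_w$ are not assumed to satisfy
Definition~\ref{def:type}. We solve their linear problems by perturbation.

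\begin{lemma}
  \label{lem:perturbed}
  For $w$ in a neighborhood of zero in $\W$ and $B=\beta w$, the following
  holds.
  \begin{enumerate}
  \item There are smooth tame families of linear maps
    $\chi_w\colon\Omega^2(L)\to\Omega^2(L)$ and
    $\psi_w\colon\Omega^3(L)\to\Omega^2(L)$ with
    $(\rho^*\beta p+d^Bh_1)\chi_w+\psi_wd^B=\id$.
  \item There is a constant $c$, independent of $w$, such that
    $\|v\|_0\le c\,\|\rho^*\beta v-d^B\lambda\|_0$ for all $v\in\W$ and
    $\lambda\in\Omega^1(L)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Put $\Pi=\rho^*\beta p+d^Bh_1$. Then $d^B\Pi=0$ by Lemma~\ref{lem:gauge}.
  By \eqref{eq:h2},
  \[
    U:=\Pi+h_2d^B=\id+\kappa_w,\qquad \kappa_w=\delta_Bh_1+h_2\delta_B .
  \]
  By Lemma~\ref{lem:neumann}, $U^{-1}=\sum_n(-\kappa_w)^n$ is a smooth tame
  family for small $w$. On $\ker d^B$ we have $\kappa_w=\Pi-\id$, so
  $\kappa_w$ preserves this closed subspace. Hence $U^{-1}$ preserves it
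  too, and $\Pi U^{-1}=UU^{-1}=\id$ on it. As $U^{-1}\Pi$ takes values in
  $\ker d^B$, we get
  \[
    \id=U^{-1}\Pi+U^{-1}h_2d^B=\Pi\,U^{-2}\Pi+U^{-1}h_2d^B .
  \]
  This is (i), with $\chi_w=U^{-2}\Pi$ and $\psi_w=U^{-1}h_2$.

  For (ii), note that $d^B=d_L$ on functions. Subtracting
  $d_Lh_0\lambda$ from $\lambda$ therefore does not change
  $\alpha=\rho^*\beta v-d^B\lambda$. So by \eqref{eq:h1} we may assume
  $\lambda=h_1d_L\lambda$. Put
  $\alpha'=\alpha+\delta_B\lambda=\rho^*\beta v-d_L\lambda$. Then
  $v=p\,\alpha'$ and $\lambda=h_1(\rho^*\beta p-\id)\alpha'$. Hence
  \[
    \|v\|_0+\|\lambda\|_0\le c\,\|\alpha\|_0+c\,\|\delta_B\lambda\|_0 ,
  \]
  and for small $w$ the last term is at most $\|\lambda\|_0$.
\end{proof}

\subsection{The Local Moduli Space}

For $x=(e,w)$ near zero in $\E\times\W$, the map
$\Psi_x=\pr_L\Phi^e\tau_{\beta w}|_L$ is a vector bundle automorphism of
$L$ covering a diffeomorphism of $M$. Hence
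\[
  \Phi^e(L_w)=\graph\Xi(x)
\]
for a unique $\Xi(x)\in\Omega^2(L)$, namely the form corresponding to
$\pr_{L^*}\Phi^e\tau_{\beta w}\Psi_x^{-1}$. Clearly $\Xi(0)=0$ and
$F\circ\Xi=0$. By Appendix~\ref{subsec:nm}, the map $\Xi$ and the families
$\Psi_x^*$ and $(\Psi_x^*)^{-1}$ are smooth tame.

\begin{lemma}
  \label{lem:DXi}
  Let $B=\beta w$. Then $\Psi_x^*d_{\Xi(x)}=d^B\Psi_x^*$ and
  \[
    \Psi_x^*\,D\Xi(x)(\dot e,\dot w)=\rho^*\beta\dot w-d^B\lambda,
  \]
  where $\lambda(s)=\scal{a,\tau_Bs}$ with $a$ as in \eqref{eq:duhamel}.
\end{lemma}
\begin{proof}
  We have $j_{\Xi(x)}\Psi_x=\Phi^e\tau_B$ on $L$, and $\Phi^e$ is a Courant
  algebroid automorphism. This gives the first identity. For
  $s_1,s_2\in\sect(L)$ put $e_k=j_{\Xi(x)}\Psi_xs_k$, and let a dot denote
  the derivative in the direction $(\dot e,\dot w)$. Since the graph is
  isotropic, $\scal{\dot e_1,e_2}=\dot\Xi(\Psi_xs_1,\Psi_xs_2)$. On the
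  other hand, $e_k=\Phi^e\tau_Bs_k$, so
  \[
    \dot e_1=\Phi^e\big([a,\tau_Bs_1]+\rho^\top i_{\rho(s_1)}\beta\dot w\big).
  \]
  Finally, $\scal{[a,\tau_Bs_1],\tau_Bs_2}=-d^B\lambda(s_1,s_2)$ by
  \eqref{eq:basic}.
\end{proof}

\begin{theorem}
  \label{thm:moduli}
  Let $L$ be a Dirac structure of compact semisimple type in a Courant
  algebroid $E$, and let $L_w$, $w\in\W\cong H^2(L)$, be the family
  \eqref{eq:family}.
  \begin{enumerate}
  \item Every deformation of order $N$, where $1\le N\le\infty$, is the
    Taylor expansion to order $N$ of a smooth deformation. In particular,
    all obstruction classes vanish.
  \item For every neighborhood $\U$ of zero in $\E\times\W$ there are a
    neighborhood $\V$ of zero in $\Omega^2(L)$ and a smooth tame map
    $\V\to\U$, $\omega\mapsto(e,w)$, such that
    \[
      \graph\omega=\Phi^e(L_w)
    \]
    whenever $\graph\omega$ is a Dirac structure.
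  \item If $\U$ is small enough, then $\Phi^e(L_w)=\Phi^{e'}(L_{w'})$ with
    $(e,w),(e',w')\in\U$ implies $w=w'$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\U_0$ be an open neighborhood of zero on which $\Xi$ is defined and
  Lemma~\ref{lem:perturbed} applies. For $x=(e,w)\in\U_0$ and
  $\alpha\in\Omega^2(L)$, put $\alpha'=\chi_w\Psi_x^*\alpha$ and define
  $G_1(x)\alpha=(\dot e,\dot w)$ by
  \[
    \dot e_r=-\Phi^e_r\,\tau_{\beta w}\,h_1\alpha',\qquad \dot w=p\,\alpha'.
  \]
  Here $h_1\alpha'\in\sect(L^*)$ is regarded as a section of $E$. For this
  choice, $\lambda=-h_1\alpha'$ in Lemma~\ref{lem:DXi}. Put
  $G_2(x)=(\Psi_x^*)^{-1}\psi_w\Psi_x^*$. Both families are smooth tame, and
  Lemmas~\ref{lem:derivative}, \ref{lem:perturbed}(i) and~\ref{lem:DXi} give
  \begin{equation}
    \label{eq:splitting}
    D\Xi(x)\,G_1(x)+G_2(x)\,DF(\Xi(x))=\id .
  \end{equation}
  Now (ii) follows from Theorem~\ref{thm:hamilton}, applied to an open
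  neighborhood of zero contained in $\U\cap\U_0$.

  For (i), let $\omega_t$ be a deformation of order $N$. Suppose that $x_t$
  is a polynomial curve in $\E\times\W$ with $x_0=0$ and
  $\Xi(x_t)\equiv\omega_t$ modulo $t^k$, where $1\le k\le N$. For $k=1$ we
  can take $x_t=0$. Let $\alpha$ be the coefficient of $t^k$ in
  $\omega_t-\Xi(x_t)$. Both series solve $F=0$ modulo $t^{k+1}$, so
  $d_L\alpha=0$. By \eqref{eq:splitting}, replacing $x_t$ by
  $x_t+t^kG_1(0)\alpha$ gives agreement modulo $t^{k+1}$. For finite $N$ the
  process stops. For $N=\infty$ it yields a formal series, which by Borel's
  lemma for Fr\'echet spaces is the Taylor series of a smooth curve $x_t$.
  In both cases $\graph\Xi(x_t)$ is the required smooth deformation.

  For (iii), let $\Sigma\colon\V\to\U_0$ be a map as in (ii). For $x=(e,w)$
  in a small product of convex neighborhoods of zero, put
  $y=\Sigma(\Xi(x))$, and let $g(x)$ be the $\W$-component of $y$. Then
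  $\Xi(y)=\Xi(x)$. Differentiate this identity and apply
  Lemma~\ref{lem:DXi} at $x$ and at $y$. We find that the isomorphism of
  complexes
  \begin{equation}
    \label{eq:iso}
    \Psi_x^*(\Psi_y^*)^{-1}\colon
    \big(\Omega(L),d^{\beta g(x)}\big)\longrightarrow
    \big(\Omega(L),d^{\beta w}\big)
  \end{equation}
  maps the class of $\rho^*\beta\,Dg(x)(\dot e,\dot w)$ to the class of
  $\rho^*\beta\dot w$. For $\dot w=0$, Lemma~\ref{lem:perturbed}(ii) at the
  point $g(x)$ shows that $Dg(x)(\dot e,0)=0$. So $g$ depends only on $w$.
  Since $\Xi(e,w)=\Xi(e',w')$ implies $g(w)=g(w')$, it remains to show that
  $g$ is injective near zero.

  The maps \eqref{eq:iso} are pull-backs by automorphisms which depend
  continuously on $x$. So they are uniformly bounded for $\|\cdot\|_0$ when
  $x$ is near zero. Lemma~\ref{lem:perturbed}(ii) at the point $w$ then
  gives $\|v\|_0\le c_1\|Dg(w)v\|_0$ for all $v\in\W$. By continuity and
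  bilinearity of $D^2g$, there is a $k$ such that
  $\|D^2g(w)(v,v)\|_0\le c_2\|v\|_k^2$ for $w$ in a convex neighborhood of
  zero. If $g(w)=g(w')$ and $v=w'-w$, Taylor's formula and interpolation
  give
  \[
    \|v\|_0\le c_1\|Dg(w)v\|_0\le c_1c_2\|v\|_k^2\le c_3\|v\|_0\|v\|_{2k}.
  \]
  For small $w$ and $w'$ this forces $v=0$.
\end{proof}

\begin{remark}
  In $TM\oplus T^*M$ the inner automorphisms are composed of isotopies and
  gauge transformations by exact two-forms. This is the equivalence used in
  \cite{gualtieri,cp}, and it lies between the two notions discussed in
  \cite[Sect.~4.2]{kw}. Isotopies alone do not suffice in
  Theorem~\ref{thm:moduli}: take $L=TM$ on the three-sphere, where
  $H^2(L)=0$ but every diffeomorphism fixes $L$. The theorem does not
  decide when two of the $L_w$ are related by an automorphism far from the
  identity.
\end{remark}

\subsection{Examples: Poisson Manifolds and Cartan--Dirac Structures}

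For Poisson structures, isotopies do suffice.

\begin{corollary}
  \label{cor:poisson}
  Let $(M,\pi)$ be a Poisson manifold whose cotangent Lie algebroid is of
  compact semisimple type. For small $w\in\W\cong H^2_\pi(M)$, let $\pi_w$ be
  the Poisson structure with graph $L_w$. Then every Poisson structure
  close enough to $\pi$ is carried by a small isotopy to $\pi_w$ for
  exactly one small $w$.
\end{corollary}
\begin{proof}
  For small $(e,w)$ all the subbundles $L(r)=\Phi^e_r(L_w)$ are
  complementary to $TM$. Write $e_r=X_r+l_r$ with $X_r\in\sect(TM)$ and
  $l_r\in\sect(L(r))$. Then $X\in\E$ is small, and $\Phi^X_r$ is the lift of
  an isotopy. For $s\in\sect(L_w)$,
  \[
    \partial_r\big((\Phi^X_r)^{-1}\Phi^e_rs\big)
    =(\Phi^X_r)^{-1}[l_r,\Phi^e_rs]
  \]
  is a section of $(\Phi^X_r)^{-1}L(r)$. So this subbundle does not depend
  on $r$, and $\Phi^e(L_w)=\Phi^X(L_w)$. Now apply
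  Theorem~\ref{thm:moduli}.
\end{proof}

\begin{example}
  A Poisson manifold is of strong compact type if its source-simply
  connected symplectic groupoid is compact \cite{cfm}. Then
  Corollary~\ref{cor:poisson} applies with $\fn=0$. The local moduli space
  is a neighborhood of zero in $\sect(\mathcal H)^\G$.

  More generally, let $\tilde M$ be a Poisson manifold whose source-simply
  connected groupoid has proper source map, and let $M\subseteq\tilde M$ be
  a compact connected Poisson submanifold. The corollary applies to $M$,
  with $A=T^*\tilde M|_M$ and with $\fn$ the conormal bundle. For the unit
  sphere in the dual of a compact semisimple Lie algebra, $\mathcal H=0$ and
  $\fn$ is a trivial representation of rank one. So \eqref{eq:W} is the
  space of Casimir functions, in agreement with \cite{marcut2}.
\end{example}

\begin{example}
  Let $G\ne\{1\}$ be a compact connected semisimple Lie group. Its
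  Cartan--Dirac structure $L_G$ lies in $TG\oplus T^*G$, twisted by the
  Cartan three-form \cite{sw}. As a Lie algebroid it is the action
  algebroid of conjugation. The source fibers of the action groupoid are
  copies of $G$, so \eqref{eq:hodge} gives
  $H^k(L_G)\cong C^\infty(G)^G\otimes H^k(G)$. Thus $H^3(L_G)$ is
  infinite-dimensional, whereas $\Hred(L_G)=0$ by
  Corollary~\ref{cor:vanishing}(iv). Since $H^2(G)=0$,
  Theorem~\ref{thm:moduli} shows that every Dirac structure close enough to
  $L_G$ is the image of $L_G$ under an inner automorphism.

  For the product $L=TS^2\times L_G$ over $S^2\times G$, both $H^2(L)$ and
  $H^3(L)$ are infinite-dimensional, and again $\Hred(L)=0$. The Dirac
  structures near $L$ are classified by small class functions on $G$.
\end{example}

\begin{example}
  The condition $H^1(P_x,\R)=0$ cannot be dropped. The Lie algebroid of the
  zero Poisson structure on the three-torus is integrated by a compact
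  bundle of tori. Every bivector $\pi_1$ is a deformation of order one, and
  it is obstructed as soon as its Schouten square is nonzero.
\end{example}

\appendix

\section{Analytic Tools}
\label{sec:analysis}

\subsection{Hodge Theory along the Source Fibers}
\label{subsec:hodge}

Let $\G\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A$,
target map $\tar$ and source map $\src$. Assume that $\src$ is proper with
connected fibers, so that it is a fiber bundle with compact fibers. We say
that a linear operator $T$ between sections of vector bundles over $M$ has
\emph{order $n$} if $\tar^*T=\tilde T\,\tar^*$ for a smooth family
$\tilde T$ of pseudodifferential operators of order at most $n$ on the
fibers of $\src$. Orders add under composition, bundle maps have order
zero, and $d_A$ has order one.

Let $V$ be a representation of $\G$. Then $\tar^*$ identifies $\Omega(A,V)$
with the right invariant forms along the source fibers with values in
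$\tar^*V$, a bundle which the action trivializes along each fiber. Fiber
metrics on $A$ and $V$ induce right invariant metrics. The kernels of the
fiberwise Laplacians have locally constant dimension. So the harmonic
projections $\HH$ form a smooth family of smoothing operators, and the
Green operators form a smooth family of order $-2$. Let $\hh$ be the
codifferential composed with the Green operator. Right translations are
isometries, so $\hh$ and $\HH$ preserve invariant forms. We obtain
operators on $\Omega(A,V)$, of orders $-1$ and $0$, with
\begin{equation}
  \label{eq:hodge}
  \id=d_A\hh+\hh d_A+\HH .
\end{equation}
In degree zero, $\HH$ projects onto the invariant sections. This
construction underlies the tame vanishing lemma of \cite{marcut1}.

Now let $\G$ be compact. Choose finitely many $\src$-projectable vector
fields spanning $T\G$, and a metric and a connection on each vector bundle
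under consideration. Put
\[
  \|u\|_k=\max_{|I|\le k}\|\nabla_I\tar^*u\|_{L^2(\G)},
\]
where $\nabla_I$ is a product of $|I|$ covariant derivatives along the
chosen fields. Since $\tar$ is a surjective submersion of compact
manifolds, $\|\cdot\|_k$ is equivalent to the $k$-th Sobolev norm on $M$.
Smooth families of order zero are bounded on $L^2(\G)$. Their commutators
with covariant derivatives along projectable fields are again smooth
families of order zero. Hence an operator $T$ of order zero satisfies
\begin{equation}
  \label{eq:uniform}
  \|Tu\|_k\le c\,\|u\|_k+c_k\|u\|_{k-1}
\end{equation}
with $c$ \emph{independent of $k$}. For $k=0$ the last term is absent.

\begin{lemma}
  \label{lem:neumann}
  Let $\kappa_w$ be a finite sum of operators $T\,m(w)\,T'$ on the sections
  of a vector bundle over $M$. Here $T$ and $T'$ have order zero, and $m$
  is a tame linear map from a graded Fr\'echet space to a space of bundle
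  maps. For $w$ near zero the series $\sum_n(-\kappa_w)^nu$ converges in
  the $C^\infty$-topology for every $u$, and
  $(w,u)\mapsto(\id+\kappa_w)^{-1}u$ is smooth tame.
\end{lemma}
\begin{proof}
  Let $|m|_j$ be the maximum of the $C^j$-norms of the maps $m(w)$. By
  \eqref{eq:uniform} and the Leibniz rule,
  \[
    \|\kappa_wu\|_k\le c\,|m|_0\|u\|_k+c_k\sum_{j=1}^k|m|_j\|u\|_{k-j},
  \]
  with $c$ independent of $k$. Restrict $w$ by $c|m|_0<\frac12$ and
  $|m|_1<1$. Then $\sum_n\|\kappa_w^nu\|_k<\infty$, by induction on $k$. So
  the series converges and inverts $\id+\kappa_w$. Let $v$ be its sum. For
  $1\le j\le k$, interpolation bounds $|m|_j\|v\|_{k-j}$ by a multiple of
  $|m|_1\|v\|_{k-1}+|m|_k\|v\|_0$. Hence $\|v\|_0\le2\|u\|_0$ and
  \[
    \|v\|_k\le2\|u\|_k+c_k'\big(\|v\|_{k-1}+|m|_k\|v\|_0\big).
  \]
  Induction gives the tame estimate
  $\|v\|_k\le c_k''(\|u\|_k+|m|_k\|u\|_0)$. Together with the identity
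  \[
    (\id+\kappa_w)^{-1}-(\id+\kappa_{w'})^{-1}
    =(\id+\kappa_w)^{-1}\kappa_{w'-w}(\id+\kappa_{w'})^{-1},
  \]
  this shows that the inverse is continuous and differentiable. It also
  shows that all its derivatives are sums of composites of tame maps.
\end{proof}

\subsection{The Nash--Moser Theorem for Exact Sequences}
\label{subsec:nm}

We use the tame calculus of \cite[Part~II]{hamilton82}. Sections of vector
bundles over compact manifolds, possibly with boundary, form tame Fr\'echet
spaces. Nonlinear differential operators, composition, and inversion of
diffeomorphisms are smooth tame. So are products and inverses of vector
bundle automorphisms and their action on sections, also in the presence of
a parameter $r\in[0,1]$.

The map $e\mapsto(\Phi^e_r)_{r\in[0,1]}$ is smooth tame as well. To see
this, consider $\Phi\mapsto(\partial_r\Phi_r)\Phi_r^{-1}$ on smooth paths of
vector bundle automorphisms with $\Phi_0=\id$. This map is smooth tame. Its
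derivative sends the variation $\Phi_r\zeta_r$, where $\zeta_0=0$, to
$\Phi_r(\partial_r\zeta_r)\Phi_r^{-1}$. Conjugation and integration in $r$
provide a smooth tame family of inverses. By the Nash--Moser inverse
function theorem \cite[Thm.~III.1.1.1]{hamilton82}, the inverse map is
smooth tame. It remains to compose with the differential operator
$e\mapsto[e,\cdot\,]$.

\begin{theorem}[Hamilton {\cite{hamilton77}, \cite[Thm.~III.3.1.1]{hamilton82}}]
  \label{thm:hamilton}
  Let $\mathcal X,\mathcal Y,\mathcal Z$ be tame Fr\'echet spaces and let
  $\U\subseteq\mathcal X$ be an open neighborhood of zero. Let
  $\Xi\colon\U\to\mathcal Y$ and $F\colon\mathcal Y\to\mathcal Z$ be smooth
  tame maps with $\Xi(0)=0$ and $F\circ\Xi=0$. Suppose that there are
  smooth tame families of linear maps
  $G_1(x)\colon\mathcal Y\to\mathcal X$ and
  $G_2(x)\colon\mathcal Z\to\mathcal Y$ satisfying \eqref{eq:splitting} for
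  all $x\in\U$. Then there are a neighborhood $\V$ of zero in $\mathcal Y$
  and a smooth tame map $\Sigma\colon\V\to\U$ such that
  $\Xi(\Sigma(y))=y$ whenever $F(y)=0$.
\end{theorem}

\end{document}
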